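\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\TC{\operatorname{TC}}
\def\cat{\operatorname{cat}}
\def\cd{\operatorname{cd}}
\def\C{\operatorname{Conf}}
\def\hdim{\operatorname{hdim}}
\def\ess{\operatorname{ess}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{A lower bound from actions on trees and the topological complexity of graph configuration spaces outside the stable regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound from below the sequential topological complexities of an aspherical complex using actions of its fundamental group on trees. Applied to Abrams' cubical model, the bound gives $\TC_s(\C(\Gamma,n))=s\cdot\cat(\C(\Gamma,n))$ for every connected graph $\Gamma$ with an essential vertex and all $n,s\geq2$, provided either $n<2s$ or the category equals $n$. The only exception is the space of two points on the letter $Y$. In particular, the equality holds for two or three particles and all $s$. For complete graphs, we compute $\TC_s(\C(K_m,n))$ for all $n\leq m/2+1$, extending the theorem of Gonz\'alez and Gonz\'alez for $n=2$. We also show that it is maximal up to a factor $1-o(1)$ as $m\to\infty$, uniformly in $n$ and $s$.
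\end{abstract}

\section{Introduction}

The space $\C(\Gamma,n)$ of ordered $n$-tuples of distinct points on a graph $\Gamma$ is the state space of $n$ robots sharing a network. Its sequential topological complexities $\TC_s$, $s\geq2$, measure the instability of motion planners for the robots. They are at most $s$ times the homotopy dimension. This bound is known to be sharp, apart from homotopy circles, for trees~\cite{farber,LRM,AGH} and when there are at least two particles per essential vertex~\cite{knudsen}. With fewer particles the global shape of the graph matters, and much less is known. Gonz\'alez and Gonz\'alez~\cite{GG} computed the cohomology algebra of $\C(K_m,2)$, where $K_m$ is the complete graph, and deduced that the bound is sharp for $m\geq4$. They asked for which triples $(s,\Gamma,n)$ this happens. We extend their theorem to arbitrary graphs and to more particles. Theorem~\ref{main} says that, for a connected graph with an essential vertex and $n\geq 2$,
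$$
\TC_s(\C(\Gamma,n))=s\cdot\cat(\C(\Gamma,n))\qquad\text{if \ $n<2s$ \ or \ $\cat(\C(\Gamma,n))=n$,}
$$
except for two points on the letter $Y$. Theorem~\ref{complete} gives the exact value of $\TC_s(\C(K_m,n))$ for $n\leq m/2+1$, and asymptotic maximality for all $n$. We do not obtain the equality for all triples; see Remark~\ref{left}.

Products of ordinary zero divisors cannot give these results (Proposition~\ref{zcl}). We work instead with twisted classes of degree one, coming from the walls where a given particle passes through a given point. The key step shows that a suitable product of three such classes vanishes on the union of any three domains of a motion planner. After that, each further wall accounts for one more domain. The argument is in the spirit of the weights of Farber and Grant~\cite{FG}, and it uses the equivariant join of Farber, Grant, Lupton and Oprea~\cite{FGLO}. Controlling centralizers through translation axes is an idea from Dranishnikov's work on hyperbolic groups~\cite{dranishnikov}. Permuting the labels of the particles to produce independent classes goes back to Farber~\cite{farber}, and the cyclic shift used here appears in~\cite{scheirer}.

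Section~\ref{prelim} collects background. The general lower bound is proved in Section~\ref{bound} and applied to Abrams' model in Section~\ref{application}. The main theorems are stated, compared with earlier work, and proved in Section~\ref{TCsec}.

\section{Preliminaries}\label{prelim}

\subsection{Trees and local coefficients}

A \emph{$G$-tree} is a countable tree $T$ with oriented edges and an action of the group $G$ preserving the orientations. Its set of edges is $E_T$. An element or a subgroup of $G$ is \emph{elliptic} if it fixes a vertex. We use the following facts from~\cite[Section~I.6]{serre}.
\begin{itemize}
\item A non-elliptic element is \emph{hyperbolic}: it translates a unique line, its axis. Any element commuting with it acts on that line by a translation, possibly trivial.
\item If $g$, $h$ and $hg^{-1}$ are elliptic, then $g$ and $h$ have a common fixed vertex.
\end{itemize}
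Fix a vertex $o$. The cocycle sending $g$ to the path from $o$ to $go$ defines a class
$$b_T\in H^1(G;\Z[E_T]),$$
which is independent of $o$. It therefore restricts to zero on every elliptic subgroup.

We say that a homology class is \emph{carried} by a subspace if it comes from the homology of that subspace. Coefficients are always local systems.

\begin{lemma}\label{cap}
Let $Z=U\cup V$ with $U$ and $V$ open. If $\beta\in H^p(Z;N)$ vanishes on $U$, then $\zeta\frown\beta\in H_{q-p}(Z;M\otimes N)$ is carried by $V$ for every $\zeta\in H_q(Z;M)$.
\end{lemma}
\begin{proof}
Lift $\beta$ to $H^p(Z,U;N)$ and send $\zeta$ to $H_q(Z,U;M)\cong H_q(V,U\cap V;M)$. The relative cap product lies in $H_{q-p}(V;M\otimes N)$ and maps to $\zeta\frown\beta$.
\end{proof}

Let $Q$ be a group with augmentation ideal $I$. The Berstein class $\mathfrak b\in H^1(Q;I)$ is the class of the extension $I\to\Z Q\to\Z$. Up to sign, cap product with $\mathfrak b$ is the connecting map of $M\otimes I\to M\otimes\Z Q\to M$. The middle module is induced, so
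\begin{equation}\label{berstein}
\frown\mathfrak b\colon H_q(Q;M)\to H_{q-1}(Q;M\otimes I)\quad\text{is injective for }q\geq1.
\end{equation}

\subsection{Category and topological complexity}

We use reduced conventions. Thus $\TC_s(X)<N$ if and only if $X^s$ is covered by $N$ open sets on each of which the $s$ projections $p_k\colon X^s\to X$ are homotopic. We call such open sets \emph{domains}. By~\cite[Theorem~3.9]{bgrt},
\begin{equation}\label{upper}
\TC_s(X)\leq s\cdot\cat(X)\leq s\cdot\hdim(X),
\end{equation}
where $\hdim(X)$ is the least dimension of a CW complex homotopy equivalent to $X$.

Let $X$ be a finite connected aspherical complex with fundamental group $G$. By~\cite{EG,stallings}, $\cat(X)=\cd(G)$, and this number equals $\hdim(X)$ except possibly when $\cat(X)=2$ and $\hdim(X)=3$. We also need the following result, whose case $s=2$ is due to Grant, Lupton and Oprea~\cite{GLO}.

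\begin{proposition}[\cite{FO}]\label{subgroups}
Let $A_1,\ldots,A_s$ be subgroups of $G$ with $\bigcap_k g_kA_kg_k^{-1}=1$ for all $g_1,\ldots,g_s\in G$. Then $\TC_s(X)\geq\cd(A_1\times\cdots\times A_s)$.
\end{proposition}

\begin{lemma}\label{field}
If $d=\cat(X)$, there are a field $\F$ and an $\F G$-module $M$ with $H_d(X;M)\neq0$.
\end{lemma}
\begin{proof}
There is a resolution of $\Z$ of length $d$ by finitely generated projective $\Z G$-modules, and $H^d(G;\Z G)$ is a nonzero finitely generated module~\cite[Section~VIII.6]{brown}. Dualizing the last differential gives $H_d(G;M)\cong\operatorname{Hom}_G(H^d(G;\Z G),M)$. Let $M$ be a simple quotient of $H^d(G;\Z G)$. By Schur's lemma, $M$ is a vector space over a prime field.
\end{proof}

\subsection{Abrams' model and its walls}

Graphs are finite and simplicial. A vertex is \emph{essential} if it has valency at least three, and $\ess(\Gamma)$ is the number of essential vertices. Abrams' complex $D_n(\Gamma)\subset\Gamma^n$ is the union of the cubes $c_1\times\cdots\times c_n$ whose factors are pairwise disjoint closed cells of $\Gamma$. It is nonpositively curved~\cite{abrams}. By~\cite{abrams,PS}, it is a deformation retract of $\C(\Gamma,n)$ when the following conditions hold: every component of $\Gamma$ has at least $n$ vertices, every path between distinct vertices of valency other than two has at least $n-1$ edges, and every cycle has at least $n+1$ edges.

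We call $\Gamma$ \emph{fine} if it is obtained from a connected graph with an essential vertex by subdividing every edge into at least $n+10$ edges. In that case $D_n(\Gamma)\simeq\C(\Gamma,n)$ is connected~\cite{abrams} and has homotopy dimension at most $\ess(\Gamma)$~\cite{swiatkowski}.

A \emph{piece} of $D_n(\Gamma)$ is a connected locally convex subcomplex $Z$. Local convexity means that $Z$ contains a cube whenever it contains all the edges of that cube at one of its corners. A piece is aspherical and $\pi_1$-injective, and its lifts to the universal cover are convex~\cite[Proposition~II.4.14]{BH}. The definition gives the following construction. If $\Gamma_1,\ldots,\Gamma_r$ are disjoint subgraphs of $\Gamma$, and $Z_j$ is a piece of $D_{n_j}(\Gamma_j)$ with $\sum n_j=n$, then
\begin{equation}\label{product}
Z_1\times\cdots\times Z_r\ \text{ is a piece of }D_n(\Gamma).
\end{equation}
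A factor may be a single particle \emph{parked} at a vertex. It may also be the circle $D_2(Y)$, where $Y$ is a \emph{tripod}, that is, a union of three edges at a vertex.

For a pair $v=(i,e)$ consisting of a label $i\in\{1,\ldots,n\}$ and an edge $e$, define the \emph{wall}
$$W_v=\{x\in D_n(\Gamma)\colon x_i\text{ is the midpoint of }e\}.$$
It has a product neighborhood $W_v\times\operatorname{int}(e)$. Two walls with the same label, or with the same edge, are equal or disjoint.

Suppose that $D=D_n(\Gamma)$ is connected, and put $G=\pi_1(D)$. The preimage of $W_v$ in the universal cover $\widetilde D$ is a disjoint union of hyperplanes. Hyperplanes are convex, each separates $\widetilde D$ into two parts, and the edge-path distance between two vertices is the number of hyperplanes separating them~\cite{sageev}. So $W_v$ has a dual $G$-tree $T_v$, whose edges are the hyperplanes over $W_v$ and whose vertices are the complementary regions. Write $b_v$ for the class of $T_v$.

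\begin{lemma}\label{walls}
\begin{enumerate}[(i)]
\item If $W_v$ and $W_w$ are equal or disjoint, every edge stabilizer of $T_v$ is elliptic in $T_w$.
\item An element of $G$ that is elliptic in every $T_v$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear for equal walls. For disjoint walls, a hyperplane over $W_v$ is connected, so it lies in a single complementary region of the preimage of $W_w$.

For (ii), let $g$ be such an element and let $o$ be a vertex of $\widetilde D$. The distance from $o$ to $g^ko$ is the sum of the corresponding distances in the finitely many trees $T_v$, so it is bounded independently of $k$. Hence $g$ has finite order. Since $G$ is torsion-free, $g=1$.
\end{proof}

\section{A lower bound from actions on trees}\label{bound}

Throughout this section $X$ is a finite connected aspherical complex with fundamental group $G$.

\subsection{Three domains}

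Let $T$ be a $G$-tree, and let $R$ and $B$ be disjoint $G$-invariant sets of edges. Collapsing all edges outside $R$ gives a $G$-tree $T_R$, with class $b_R$. Define $T_B$ and $b_B$ likewise.

\begin{proposition}\label{three}
Suppose that $\gamma\in H^1(G;N)$ restricts to zero on the stabilizer of every edge in $B$. Then
\begin{equation}\label{triple}
p_1^*b_R\smile p_2^*b_B\smile p_1^*\gamma
\end{equation}
vanishes on every union $V=U_0\cup U_1\cup U_2$ of three domains in $X^s$.
\end{proposition}

\begin{proof}
{\bf Step I: Reduction to a join.} Let $\Pi=G\times G$ act on the set $G$ by $(a,b)t=atb^{-1}$, and hence on the two-dimensional join $J=G*G*G$. Each vertex of $J$ is marked by an element of $G$. The stabilizer $K_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise. If the vertices of $\sigma$ have marks $t_i$, then
$$K_\sigma=\{(a,t_0^{-1}at_0)\colon a\text{ commutes with all }t_it_j^{-1}\}.$$

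Put $E=\widetilde X\times\widetilde X$, and let $\widetilde V\to V$ be the $\Pi$-cover pulled back from $E$ by $(p_1,p_2)$. A homotopy $p_1\simeq p_2$ on $U_i$ gives a locally constant equivariant map $\tau_i$ from the preimage of $U_i$ to $G$. Namely, at a point over $(\tilde x,\tilde y)\in E$, the track of the homotopy lifts to a path from $\tilde x$ to $\tau_i\tilde y$. A partition of unity assembles the $\tau_i$ into an equivariant map $\widetilde V\to J$. Thus $V\to X\times X$ factors through $J_\Pi=(J\times E)/\Pi$, and it suffices to show that~(\ref{triple}) vanishes on $J_\Pi$.

\smallskip{\bf Step II: Carriers.} Put $P=T\times T$. Let $P^\circ$ be the complement in $P$ of the open squares $e\times e'$ with $e\in R$ and $e'\in B$. We assign a contractible subset $C(c)\subseteq P$ to each cell $c$ of a subdivision of $J$.

A vertex marked $t$ gets the tree $\Delta_t=\{(ty,y)\colon y\in T\}$. It lies in $P^\circ$ because $R$ and $B$ are disjoint and invariant.

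Consider an edge of $J$ with marks $t,t'$, and put $g=t't^{-1}$. The first projection identifies $\Delta_t\cap\Delta_{t'}$ with the fixed set of $g$. If $g$ is elliptic, we call the edge elliptic and give it the carrier $\Delta_t\cup\Delta_{t'}$. If $g$ is hyperbolic with axis $\ell$, we call the edge hyperbolic and define its \emph{flat} as
$$F=\ell\times t^{-1}\ell=\ell\times t'^{-1}\ell.$$
The flat meets each of the disjoint trees $\Delta_t$ and $\Delta_{t'}$ in a line. The carrier of a hyperbolic edge is $\Delta_t\cup F\cup\Delta_{t'}$. Both kinds of carrier are contractible.

A triangle $\sigma$ with marks $t_0,t_1,t_2$ is of one of three types.
\begin{enumerate}[(A)]
\item All its edges are elliptic. Then the three trees $\Delta_{t_i}$ have a common point, and all their intersections are trees. Their union $C(\sigma)$ is contractible.

\item Some edge is hyperbolic with axis $\ell$, and all the elements $t_it_j^{-1}$ act on $\ell$ by translations. Then all hyperbolic edges of $\sigma$ have the same flat $F$. Put $C(\sigma)=F\cup\Delta_{t_0}\cup\Delta_{t_1}\cup\Delta_{t_2}$. If some of the $\Delta_{t_i}$ meet, the corresponding elements $t_it_j^{-1}$ are elliptic, so they fix $\ell$ pointwise. The intersection is then a tree that meets $F$ in a line. So the nerve of these four sets is a cone, and all nonempty intersections are contractible. The sets are subcomplexes once the squares of $P$ are divided by their diagonals. Hence $C(\sigma)$ is contractible.

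\item Neither (A) nor (B) holds.
\end{enumerate}

Let $\sigma$ have type (C), and let $\ell$ be the axis of any of its hyperbolic edges. For $(a,b)\in K_\sigma$, the element $a$ acts on $\ell$ by a translation. If the translation were nontrivial, $\ell$ would be the axis of $a$. All the $t_it_j^{-1}$ commute with $a$, so $\sigma$ would have type (B). Therefore $K_\sigma$ fixes pointwise the flat of every hyperbolic edge of $\sigma$. In particular its first projection is elliptic, so its fixed set in each $\Delta_{t_i}$ is a nonempty tree. Choose a fixed point $y_i\in\Delta_{t_i}$.

For each edge $ij$ of $\sigma$, there is an arc $A_{ij}$ from $y_i$ to $y_j$, possibly constant, which lies in $C(ij)\cap P^\circ$ and is fixed pointwise by $K_\sigma$. For an elliptic edge, this holds because $\Delta_{t_i}\cap\Delta_{t_j}$ is an invariant subtree of $\Delta_{t_i}$, so its point nearest to $y_i$ is fixed. For a hyperbolic edge, it holds because $F\cap P^\circ$ is path-connected, is fixed pointwise, and meets both trees.

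Subdivide $\sigma$ into a smaller concentric triangle $\sigma'$ and three trapezoids. The vertices, edges and 2-cell of $\sigma'$ get the carriers $\{y_i\}$, $A_{ij}$ and $P$, respectively. The radial edges get $\Delta_{t_i}$, and the trapezoid on the edge $ij$ gets $C(ij)$. Make these choices for one triangle in each orbit, and transport them by $\Pi$.

All carriers are now contractible, $C(qc)=qC(c)$ for $q\in\Pi$, and $C(c')\subseteq C(c)$ when $c'$ is a face of $c$. Since $\Pi$ permutes the cells of $J\times E$ freely, induction over skeleta gives an equivariant map
$$f=(f_1,f_2)\colon J\times E\to P\qquad\text{with}\qquad f(c\times E)\subseteq C(c)\ \text{ for every cell }c.$$

\smallskip{\bf Step III: Stabilizers.} Let $O=f^{-1}(P\setminus P^\circ)$, an open invariant set. Let $O_0$ be a component of $O$, with stabilizer $S\leq\Pi$. We claim that the first projection of $S$ fixes an edge in $B$.

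The set $O_0$ maps into a single open square $e\times e'$ with $e\in R$ and $e'\in B$, and $S$ fixes that square. The carriers of the cells of $\partial\sigma'$ lie in $P^\circ$. So $O_0$ either lies over the interior of one inner triangle $\sigma'$, or avoids all inner triangles.

In the first case $S\leq K_\sigma$, so the first projection of $S$ fixes $t_0e'\in B$.

In the second case, each point of $O_0$ lies over the interior of a hyperbolic edge, of a trapezoid on a hyperbolic edge, or of a triangle of type (B). Each such cell $c$ has a well-defined flat, which contains $C(c)\setminus P^\circ$. If one such cell is a face of another, the two have the same flat. So the flat is locally constant on $O_0$, and hence constant. Write it as $\ell\times t^{-1}\ell$. It is $S$-invariant and contains $e\times e'$. The first projection of $S$ preserves $\ell$ and fixes the oriented edge $e\subset\ell$, so it fixes $\ell$ pointwise. In particular it fixes the edge $te'\in B$. This proves the claim.

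\smallskip{\bf Step IV: Conclusion.} By Step III, $p_1^*\gamma$ vanishes on $O/\Pi$. Let $O_R$ be the open set where $f_1$ is not the midpoint of an edge in $R$. The stabilizer of a component of $O_R$ has first projection elliptic in $T_R$, so $p_1^*b_R$ vanishes on $O_R/\Pi$. Likewise $p_2^*b_B$ vanishes on $O_B/\Pi$, where $O_B$ is defined using $f_2$ and $B$. These three open sets cover $J_\Pi$, so the product~(\ref{triple}) is zero there.
\end{proof}

\subsection{The remaining domains}

Let $Z_1,\ldots,Z_s$ be connected, aspherical, $\pi_1$-injective subcomplexes of $X$, and put $Z=Z_1\times\cdots\times Z_s$. Consider $G$-trees $T_1,\ldots,T_p$ with $p\geq3$, and assign to each $T_j$ a \emph{coordinate} $k_j\in\{1,\ldots,s\}$. Let $\beta_j$ be the restriction of $p_{k_j}^*b_{T_j}$ to $Z$.

\begin{theorem}\label{criterion}
We have $\TC_s(X)\geq N$ provided the following conditions hold.
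\begin{enumerate}[(1)]
\item $(k_1,k_2,k_3)=(1,2,1)$, the pair $(T_1,T_2)$ has the form $(T_R,T_B)$ above, and the edge stabilizers of $T_2$ are elliptic in $T_3$.
\item For each $j\geq4$ there is $i<j$ such that the edge stabilizers of $T_i$ are elliptic in $T_j$.
\item There is a class $\zeta\in H_N(Z;M)$ with $\zeta\frown\beta_1\cdots\beta_p\neq0$.
\item Either $p=N$, or no nontrivial element of $G$ fixes an edge in each of the trees $T_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X^s$ is covered by domains $U_1,\ldots,U_N$. The group $Q=\pi_1(Z)\leq G^s$ acts on $E_j=E_{T_j}$ through the coordinate $k_j$. Let $Z^{(j)}\to Z$ be the covering associated with the $Q$-set $E_1\times\cdots\times E_j$. There is an identification
$$H_*(Z^{(j)};M)=H_*(Z;M\otimes\Z[E_1]\otimes\cdots\otimes\Z[E_j]).$$
It holds naturally over open subsets of $Z$, and it respects cap products with classes on $Z$. Put $\zeta_j=\zeta\frown\beta_1\cdots\beta_j$. We claim that, for $3\leq j\leq p$,
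\begin{equation}\label{carried}
\zeta_j\in H_{N-j}(Z^{(j)};M)\ \text{ is carried by the preimage of }\ U_{j+1}\cup\cdots\cup U_N.
\end{equation}

For $j=3$ this follows from condition (1), Proposition~\ref{three} and Lemma~\ref{cap}. Let $j\geq4$, and take $i<j$ as in condition (2). Consider a component of the preimage of $U_j$ in $Z^{(j-1)}$, and let $K\leq G^s$ be the image of its fundamental group. The projection of $K$ to the coordinate $k_i$ fixes an edge of $T_i$. Since $U_j$ is a domain, the $s$ projections $K\to G$ are conjugate. So the projection to the coordinate $k_j$ also fixes an edge of $T_i$, and is therefore elliptic in $T_j$. Thus $\beta_j$ vanishes on the preimage of $U_j$ in $Z^{(j-1)}$. Lemma~\ref{cap}, applied to the preimage of $U_j\cup\cdots\cup U_N$, completes the inductive step.

If $p=N$, then~(\ref{carried}) gives $\zeta_p=0$, contrary to condition (3). Otherwise, consider a component of the preimage in $Z^{(p)}$ of any $U_j$, with group $K\leq Q$ as before. Every coordinate of every element of $K$ fixes an edge in each of the trees. So $K=1$ by condition (4), and the Berstein class $\mathfrak b$ of $Q$ vanishes on the preimage of $U_j$. Starting from~(\ref{carried}), a further $N-p$ applications of Lemma~\ref{cap} give $\zeta_p\frown\mathfrak b^{N-p}=0$. By~(\ref{berstein}) we get $\zeta_p=0$, again a contradiction.
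\end{proof}

\section{Application to configuration spaces}\label{application}

We now produce the classes required by Theorem~\ref{criterion} by intersecting cycles with walls.

\subsection{Cutting along walls}

Let $Z$ be a piece of $D_n(\Gamma)$. The \emph{cut} $\zeta\cdot W_v$ of a class $\zeta\in H_q(Z;M)$ is its image under
$$H_q(Z;M)\to H_q(Z,Z\setminus W_v;M)\cong H_{q-1}(Z\cap W_v;M).$$
Cuts along walls with distinct labels can be iterated.

The space $Z\setminus W_v$ deformation retracts onto the union of the cubes of $Z$ that miss $W_v$, and the components of that union are pieces. The exact sequence of the pair therefore gives:

\begin{lemma}\label{minimal}
Let $Z$ be minimal under inclusion among the pieces with $H_q(Z;M)\neq0$. Then $\zeta\cdot W_v\neq0$ for every nonzero $\zeta\in H_q(Z;M)$ and every wall $W_v$ meeting $Z$.
\end{lemma}

\begin{lemma}\label{cutcap}
Suppose $D_n(\Gamma)$ is connected. If $\zeta\cdot W_{v_1}\cdots W_{v_h}\neq0$, then $\zeta\frown b_{v_1}\cdots b_{v_h}\neq0$ in the homology of $Z$.
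\end{lemma}
\begin{proof}
The class $b_v$ is represented by the cocycle sending an edge of $\widetilde D$ to the hyperplane over $W_v$ that it crosses, with the appropriate sign. So $b_v$ is the Thom class of $W_v$ multiplied by the tautological section of $\Z[E_{T_v}]$ over $W_v$.

Let $Z'\to Z$ be the covering associated with $E_{T_{v_1}}\times\cdots\times E_{T_{v_h}}$. The tautological sections lift $Z\cap W_{v_1}\cap\cdots\cap W_{v_h}$ to $Z'$. Up to sign, the cap product is the image of the iterated cut in $H_*(Z';M)$. For any hyperplanes $H_1,\ldots,H_h$, the set $\widetilde Z\cap H_1\cap\cdots\cap H_h$ is convex, so it is empty or contractible. Hence the lift is a homotopy equivalence onto a union of components of $Z'$, and it is injective in homology.
\end{proof}

The symmetric group acts on $D_n(\Gamma)$. So a class with a nonzero iterated cut yields others in which the same edges carry any prescribed distinct labels. Suppose we choose one such class in each of the $s$ coordinates, with coefficients in vector spaces over a fixed field. By Lemma~\ref{cutcap} and the K\"unneth theorem, their cross product satisfies condition (3) of Theorem~\ref{criterion} for the trees of all the walls involved.

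\begin{proposition}\label{top}
Suppose that $D_n(\Gamma)$ is connected and has a piece $Z$ of dimension $d\geq2$ with $H_d(Z;M)\neq0$ for some local system $M$ of vector spaces. Then $\TC_s(D_n(\Gamma))\geq sd$ for all $s\geq2$.
\end{proposition}
\begin{proof}
A nonzero $d$-cycle has a nonzero coefficient on some $d$-cube. Let $e_1,\ldots,e_d$ be the edges among the factors of this cube. The $d$ walls crossing the cube intersect in $Z$ in a finite set of centers of $d$-cubes. The iterated cut records the coefficients of those cubes, so it is nonzero.

Relabel so that $e_j$ carries the label $j+1$ in coordinate $2$, with $d+1$ read as $1$, and the label $j$ in all other coordinates. List the walls of the first two coordinates alternately:
$$(1,e_1),\ (2,e_1),\ (2,e_2),\ (3,e_2),\ \ldots,\ (d,e_d),\ (1,e_d).$$
Then list the walls of the other coordinates. Each displayed wall after the first is disjoint from its predecessor, and each later wall repeats a displayed one. Let $T$ be the tree dual to $W_{(1,e_1)}\sqcup W_{(2,e_1)}$, with $R$ and $B$ the sets of hyperplanes over these two walls. Lemma~\ref{walls}(i) gives conditions (1) and (2) of Theorem~\ref{criterion}. Condition (4) holds with $p=N=sd$.
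\end{proof}

\subsection{Two cuts always exist}

In general we do not know that the category is attained by a piece of that dimension. Two cuts, however, can always be arranged.

\begin{lemma}\label{twocuts}
Let $\Gamma$ be fine, and suppose $d=\cat(D_n(\Gamma))\geq2$. There are a piece $Z$, a local system $M$ of vector spaces on $Z$, a class $\zeta\in H_d(Z;M)$ and edges $e,e'$ with $\zeta\cdot W_{(1,e)}\cdot W_{(2,e')}\neq0$.
\end{lemma}
\begin{proof}
Take $\F$ and $M$ from Lemma~\ref{field}. Choose a minimal piece $Z$ with $H_d(Z;M)\neq0$, and a nonzero class $\zeta$ in this group.

Some wall $W_{(i,e)}$ meeting $Z$ has $e$ incident to an essential vertex $u$. Otherwise, throughout $Z$, each particle would stay at an essential vertex or in one of the intervals complementary to the essential vertices. Then $Z$ would lie in a product of components of configuration spaces of intervals, which is a contractible subset of $\C(\Gamma,n)$. Being aspherical and $\pi_1$-injective, $Z$ would be contractible.

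We may assume $i=1$. By Lemma~\ref{minimal}, $\zeta\cdot W_{(1,e)}\neq0$. If its cut along some $W_{(2,e')}$ is nonzero, we are done. Suppose all these cuts vanish. The walls with label $2$ are pairwise disjoint, so $\zeta\cdot W_{(1,e)}$ is carried by the part of $Z\cap W_{(1,e)}$ where $x_2$ is a vertex. Hence some component $Z'$ of that part has $H_{d-1}(Z';M)\neq0$.

The coordinates $x_1$ and $x_2$ are constant on $Z'$. Forgetting them identifies $Z'$ with a subcomplex of $D_{n-2}(\Gamma')$, where $\Gamma'$ is obtained by deleting $u$ and its incident open edges. This subcomplex is a piece. Indeed, if the edges at a corner of a cube $c$ lie in $Z'$, then $e\times x_2\times c$ is a cube of $D_n(\Gamma)$ whose edges at a corner lie in $Z$, so it belongs to $Z$. By Shapiro's lemma, $D_{n-2}(\Gamma')$ has nonzero homology in degree $d-1$ with coefficients in some local system of $\F$-vector spaces.

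Let $\Gamma''$ be obtained from $\Gamma'$ by deleting also the neighbors of $u$. Since $\Gamma$ is fine, $\Gamma'$ and $\Gamma''$ are homeomorphic and both satisfy the subdivision conditions. So $D_{n-2}(\Gamma'')\simeq D_{n-2}(\Gamma')$. As $d-1\geq1$, Lemma~\ref{minimal} gives a piece $Z''$ of $D_{n-2}(\Gamma'')$ and a class $\zeta''$ of degree $d-1$ on it with a nonzero cut.

A tripod $Y$ at $u$ is disjoint from $\Gamma''$, so $D_2(Y)\times Z''$ is a piece of $D_n(\Gamma)$ by~(\ref{product}). The fundamental class of the circle $D_2(Y)$ has a nonzero cut. Therefore $[D_2(Y)]\times\zeta''$ has degree $d$ and a nonzero double cut. Relabeling completes the proof.
\end{proof}

\begin{proposition}\label{few}
Let $\Gamma$ be fine, with $d=\cat(D_n(\Gamma))\geq2$. If $n<2s$, then $\TC_s(D_n(\Gamma))\geq sd$.
\end{proposition}
\begin{proof}
Use relabeled copies of the class in Lemma~\ref{twocuts}. In coordinate $1$ take the walls $(1,e)$ and $(2,e')$. In coordinate $k\geq2$ take $(2k-2,e)$ and $(2k-1,e')$, with labels read modulo $n$. Begin the list of trees with $(1,e)$, $(2,e)$, $(2,e')$, in coordinates $1,2,1$. Condition (1) of Theorem~\ref{criterion} holds as in the proof of Proposition~\ref{top}. Every other wall shares its edge with the first or the third one, so condition (2) follows from Lemma~\ref{walls}(i).

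Since $n\leq2s-1$, every label occurs in the list. Suppose $g\in G$ fixes an edge in each listed tree. Every wall shares its label with a listed wall, so $g$ is elliptic in every $T_v$ by Lemma~\ref{walls}(i). Then $g=1$ by Lemma~\ref{walls}(ii). This is condition (4), and Theorem~\ref{criterion} applies with $N=sd$.
\end{proof}

\subsection{Top cells for complete graphs}

\begin{lemma}\label{cells}
Let $\Gamma$ be $K_m$ or a subdivision of it, and let $n\geq1$.
\begin{enumerate}[(i)]
\item If $m\geq2n+1$, then $H_n(D_n(\Gamma);\F_2)\neq0$.
\item If $m\leq2n$, then $D_n(\Gamma)$ collapses to a complex of dimension less than $n$.
\item If $m=2n+1$, then $H_n(D_n(\Gamma);\F)$ has dimension at most one for every field $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the closed edges of $K_m$ \emph{branches}. For (i), fix $K_{2n+1}\subseteq K_m$ and add up all $n$-cubes whose factors lie in $n$ pairwise disjoint branches of $K_{2n+1}$. When $n-1$ factors are fixed, the remaining one runs around the triangle on the other three vertices. So the sum is a nonzero cycle modulo $2$, in the top dimension.

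Call a nonempty set $\mathcal C$ of $n$-cubes \emph{closed} if every $(n-1)$-face of a member lies in a second member. Take $c_1\times\cdots\times c_n\in\mathcal C$. The edges that can be put in place of $c_i$ without leaving $\mathcal C$ form a graph with no vertex of valency one. This graph contains the whole branch of $c_i$ and, at each end of it, a second branch. In particular, each factor can slide along its branch within $\mathcal C$. The $n$ branches must then be pairwise disjoint, since otherwise two factors could be made to meet. Now replace the branch $ab$ of $c_i$ by a second branch $ab'$. The new branches are again disjoint, so $b'$ lies on none of the original ones. Hence $m\geq2n+1$.

If $m\leq2n$, there is thus no closed set, and elementary collapses remove all the $n$-cubes. This is (ii).

If $m=2n+1$, the vertex $b'$ is the only unused one. So a closed set is stable under exchanging the unused vertex with any used vertex. These exchanges connect all orderings of the $m$ vertices, so the set of cubes used in (i) is the only closed set. The support of a nonzero $n$-cycle is closed. Hence an $n$-cycle is determined by its coefficient on one cube of that set, which gives (iii).
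\end{proof}

\section{Topological complexity}\label{TCsec}

Equality in~(\ref{upper}) for $\C(\Gamma,n)$ was first proved by Farber~\cite{farber}, for trees with $s=2$ and $n\geq2\ess(\Gamma)$. One must exclude $\C(Y,2)\simeq S^1$, for which $\TC_s=s-1$. All $n$ and $s$ for trees are covered by~\cite{LRM,AGH}, and Knudsen~\cite{knudsen} settled the stable regime $n\geq2\ess(\Gamma)$ for arbitrary graphs. For few particles, Scheirer~\cite[Theorem~2.2]{scheirer} showed that $\TC_2=2n$ when $\Gamma$ has $n\geq2$ disjoint cycles, which for $K_m$ means $m\geq3n$. Gonz\'alez and Gonz\'alez~\cite[Theorem~5.2]{GG} proved that $\TC_s(\C(K_m,2))$ equals $s$ for $m=4$ and $2s$ for $m\geq5$.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph with an essential vertex, and let $n,s\geq2$. If $n=2$, assume that $\Gamma$ is not homeomorphic to $Y$. Then
\begin{equation}\label{maximal}
\TC_s(\C(\Gamma,n))=s\cdot\cat(\C(\Gamma,n))
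\end{equation}
provided either $n<2s$ or $\cat(\C(\Gamma,n))=n$. In particular,~(\ref{maximal}) holds for all $s\geq2$ when $n\leq3$.
\end{theorem}

Here $\cat$ can be replaced by $\hdim$, unless $n\geq3$ and the fundamental group is a counterexample to the Eilenberg--Ganea conjecture.

\begin{proof}
Assume $\Gamma$ is fine and put $d=\cat(D_n(\Gamma))$. By~(\ref{upper}) only the lower bound is needed. If $d\geq2$ and $n<2s$, it is Proposition~\ref{few}. If $d=n$, it follows from Lemma~\ref{field} and Proposition~\ref{top} with $Z=D_n(\Gamma)$.

If $d\leq1$, the fundamental group is free, and we check that it is not cyclic. For $n\geq3$, use a subgraph homeomorphic to $Y$. For $n=2$, there is a subgraph homeomorphic to one of the letters $X$, $H$ or $P$. The configuration spaces of these subgraphs have Euler characteristics $-(n-2)(n+1)!/2$, $-4$, $-2$ and $-2$, respectively. They are aspherical and $\pi_1$-injective, so they give non-cyclic subgroups. Now take two members $a,b$ of a free basis. Proposition~\ref{subgroups}, with $A_1=\langle a\rangle$ and $A_2=\cdots=A_s=\langle b\rangle$, gives $\TC_s\geq s$.
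\end{proof}

For two particles the answer is explicit. An and Oh~\cite[Theorem~1]{AO} show that the two-strand braid group of $\Gamma$ is quasi-isometric to a free group exactly when $\Gamma$ is planar and has no two disjoint cycles. A finitely generated torsion-free group quasi-isometric to a free group is free. So these are the graphs with $\cat(\C(\Gamma,2))=1$, and the others have category two.

\begin{corollary}
For every connected graph $\Gamma$ with an essential vertex and every $s\geq2$,
$$
\TC_s(\C(\Gamma,2))=\begin{cases}
s-1,&\text{if $\Gamma$ is homeomorphic to $Y$;}\\
2s,&\text{if $\Gamma$ is non-planar or has two disjoint cycles;}\\
s,&\text{otherwise.}
\end{cases}
$$
\end{corollary}

We next return to complete graphs. The case $n=2$ of part (i) below is~\cite[Theorem~5.2]{GG}.

\begin{theorem}\label{complete}
Let $m\geq4$ and $n,s\geq2$.
\begin{enumerate}[(i)]
\item If $n\leq m/2+1$, then
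$$
\TC_s(\C(K_m,n))=s\cdot\hdim(\C(K_m,n))=\begin{cases}sn,&\text{if }m\geq2n+1;\\ s(n-1),&\text{if }2n-2\leq m\leq2n.\end{cases}
$$
\item For every $\varepsilon>0$ there is $m_0$ such that, for all $m\geq m_0$ and all $n,s\geq2$,
$$\TC_s(\C(K_m,n))\geq(1-\varepsilon)\,s\cdot\hdim(\C(K_m,n)).$$
\end{enumerate}
\end{theorem}

\begin{proof}
We work with fine subdivisions throughout.

(i) If $m\geq2n+1$, apply Lemma~\ref{cells}(i) and Proposition~\ref{top}. Let $2n-2\leq m\leq2n$. Then $\hdim\leq n-1$ by Lemma~\ref{cells}(ii). The case $n=2$, $m=4$ is covered by the last paragraph of the proof of Theorem~\ref{main}. For $n\geq3$, choose $K_{2n-3}\subset K_m$ and a tripod $Y$ at one of the other vertices of $K_m$. Lemma~\ref{cells}(i) gives an $(n-2)$-dimensional piece for $n-2$ particles on $K_{2n-3}$ with nonzero top homology modulo $2$. Its product with $D_2(Y)$ satisfies the hypothesis of Proposition~\ref{top} with $d=n-1$.

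(ii) Equality holds in~(\ref{upper}) for $n\leq m/2+1$ by (i), and for $n\geq2m$ by~\cite{knudsen}. In the remaining range, $\lfloor n/2\rfloor$ tripods give a piece which is a torus of dimension greater than $m/4$. So for $m\geq12$ the category equals the homotopy dimension, and it lies between $m/4$ and $m$.

Suppose the assertion fails along a sequence $(m_i,n_i,s_i)$ with $m_i\to\infty$. Let $h_i$ be the category of $\C(K_{m_i},n_i)$. After passing to a subsequence, $n_i/m_i$ and $h_i/m_i$ converge to positive limits. For $i<l$, put
$$t=t(i,l)=\lfloor\min\{m_l/m_i,\ n_l/n_i\}\rfloor.$$
Then $\lim_i\lim_l\,th_i/h_l=1$. Fix $i$ and $l$ with $t\geq2$ and $th_i\geq(1-\varepsilon)h_l$.

Choose $t$ disjoint copies of $K_{m_i}$ in $K_{m_l}$. Put a block of $n_i$ particles on each copy, and park the remaining particles inside a branch joining two copies. This defines a piece $Z$ by~(\ref{product}). Shifting the blocks cyclically among the copies defines a second piece $Z'$. No wall meets both $Z$ and $Z'$. So an element conjugate into both $\pi_1(Z)$ and $\pi_1(Z')$ is elliptic in every $T_v$, and is trivial by Lemma~\ref{walls}(ii). Proposition~\ref{subgroups}, Lemma~\ref{field} and the K\"unneth theorem now give, for every $s\geq2$,
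$$\TC_s(\C(K_{m_l},n_l))\geq\cd\bigl(\pi_1(Z)\times\pi_1(Z')^{s-1}\bigr)\geq sth_i\geq(1-\varepsilon)sh_l.$$
This contradicts the choice of the sequence.
\end{proof}

The lower bounds in~\cite{GG,scheirer} come from products of zero divisors with field coefficients. That method already fails for three points on $K_7$.

\begin{proposition}\label{zcl}
Let $n\geq3$ be odd and put $X=\C(K_{2n+1},n)$, so that $\TC_2(X)=2n$. Over any field, every product of $2n$ zero divisors in $H^*(X\times X)$ vanishes.
\end{proposition}
\begin{proof}
Since $\hdim(X)=n$, it suffices to consider factors $a_j\otimes1-1\otimes a_j$ of degree one. Their product expands as a sum of terms $z_I\in H^n(X)\otimes H^n(X)$. Here $I$ runs over the $n$-element subsets of $\{1,\ldots,2n\}$ and records the factors that contribute $a_j\otimes1$. The interchange of the two copies of $X$ sends $z_I$ to $(-1)^{2n}z_{I^c}=z_{I^c}$. By Lemma~\ref{cells}(iii), $H^n(X)$ has dimension at most one, so the interchange acts on $H^n(X)\otimes H^n(X)$ as $(-1)^n=-1$. The terms therefore cancel in pairs.
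\end{proof}

\begin{remark}\label{left}{\em
The natural statement to aim for is that~(\ref{maximal}) holds for all $\Gamma$, $n$ and $s$ as in Theorem~\ref{main}, with no further hypothesis. We neither prove nor disprove it. Write $d$ for the category. The case $d=1$ was treated for all $n$ in the proof of Theorem~\ref{main}. If $2\leq d\leq n/2$, Proposition~\ref{top} applies to a product of $d$ tripod circles, since $d\leq\ess(\Gamma)$. Any counterexample must therefore satisfy
$$s\leq n/2<d<n.$$
The proof of Proposition~\ref{top} would exclude these as well if Lemma~\ref{twocuts} could be strengthened from two cuts to $d$ cuts. For complete graphs with $m/2+1<n<2m$ and $s\leq n/2$, the general result proved here is the asymptotic one in Theorem~\ref{complete}(ii).
}\end{remark}

\end{document}
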